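\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd,fullpage,times,hyperref}

\newcommand{\w}{\omega}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\Den}{\mathrm{Den}}
\newcommand{\Eff}{\mathrm{Eff}}
\newcommand{\lk}{\leq_{\mathrm{K}}}
\newcommand{\glt}{\leq_{\mathrm{LT}}^{\mathsf{o}}}
\newcommand{\elt}{\equiv_{\mathrm{LT}}^{\mathsf{o}}}
\newcommand{\clt}{\leq_{\mathrm{LT}}}
\newcommand{\eclt}{\equiv_{\mathrm{LT}}}
\newcommand{\fr}{{}^\smallfrown}
\newcommand{\rstr}{{\upharpoonright}}
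\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{maintheorem}{Theorem}
\renewcommand*{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}{Problem}

\begin{document}

\title[Beyond filters]{Beyond Filters, the Analytic Gamified Kat\v{e}tov Order is the Shifted Young Lattice}
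\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kihara and Ng showed that the Gamified Kat\v{e}tov order, which compares basic subtoposes of the Effective Topos modulo Turing oracles, is highly non-linear on Borel filters. We determine this order completely on the analytic upper sets that are not contained in a filter. They are classified by one finite invariant, a partition of an integer into distinct parts, and their classes form the shifted Young lattice turned upside down. For filters, we construct an explicit $\w_1$-chain of Borel filters which is cofinal, and has no analytic filter above it, in both the gamified and the classical order. In particular, the Kat\v{e}tov order on Borel ideals has cofinality $\w_1$. The filters and the Young lattice are separated by an unfilled gap.
\end{abstract}

\maketitle

It is a longstanding problem to describe the Lawvere--Tierney order $\clt$ on the topologies of Hyland's Effective Topos \cite{Hyl82}. Lee and van Oosten \cite{LvO13} showed that all these topologies are generated by {\em basic} ones, which come from upper sets of subsets of $\w$. Kihara and Ng \cite{KN26a} identified the order on basic topologies, modulo Turing oracles, with their {\em Gamified Kat\v{e}tov order} $\glt$. They went on to show that it is complicated already on very simple filters: the duals of summable ideals carry a copy of $\calP(\w)/\Fin$ \cite[Theorem A]{KN26b}. This leaves two questions. How far does the complexity extend? And what does the order measure?

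One general obstruction to a reduction has been known since \cite[Proposition 4.17]{LvO13}. If any $n$ members of $\calV$ have a common element, then the same is true of every upper set below $\calV$. We show that for analytic families, outside the region of filters, a refinement of this obstruction is the only one.

Let $\cl\calU$ be the closure of an upper set $\calU$ in Cantor space. For $b\geq0$, let $\lambda_b(\calU)$ be the supremum of those $a\geq1$ such that any $a$ members of $\calU$, together with any $b$ members of $\cl\calU$, have a common element. We call
$$\lambda(\calU):=\big(\lambda_0(\calU),\lambda_1(\calU),\dots\big)$$
the {\em intersection profile} of $\calU$, and write $\lambda\supseteq\mu$ if $\lambda_b\geq\mu_b$ for all $b$. Call $\calU$ {\em centred} if it is contained in a filter. If $\calU$ is not centred, the non-zero entries of $\lambda(\calU)$ form a {\em strict partition}, that is, a strictly decreasing finite sequence of positive integers. The strict partitions under $\subseteq$ are known as the {\em shifted Young lattice}.

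\begin{maintheorem}[Theorems~\ref{thm:criterion} and~\ref{thm:young}]\label{mthm:A}
Let $\calU$ be an analytic upper set, and let $\calV$ be any upper set that is not centred. Then
$$\calU\glt\calV\iff\lambda(\calU)\supseteq\lambda(\calV)\,.$$
Every non-empty strict partition $\mu$ is the profile of a countably generated upper set $\calO_\mu$. Hence the classes of non-centred analytic upper sets are anti-isomorphic to the lattice of non-empty strict partitions.
\end{maintheorem}

These classes form a final segment of the analytic classes. Its upper end looks as follows, with arrows pointing upwards in $\glt$:
$$\begin{tikzcd}[row sep=small]
(5)\arrow[r]&(4)\arrow[r]&(3)\arrow[r]&(2)\arrow[r]&(1)\\
(4,1)\arrow[r]\arrow[ur]&(3,1)\arrow[r]\arrow[ur]&(2,1)\arrow[ur]&&\\
(3,2)\arrow[ur]&&&&
\end{tikzcd}$$
Here $(1)$ is the maximum class, and $(2,1)$ is the class of a majority vote among three. The class $(2)$, which joins this vote with the cofinite filter, lies above every other non-maximal analytic class.

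Previously, only particular families had been classified. Lee and van Oosten \cite{LvO13} studied the families ``all but $m$ of $k$ points''. Kihara \cite{Kih23} showed that their class depends only on $\lceil k/m\rceil$, and also treated families defined by asymptotic density. In the picture above, these are the staircases $(n,n-1,\dots,1)$ and the single rows $(n)$. Theorem~\ref{mthm:A} places no restriction on Borel complexity, and it is sharp in two ways. It fails for centred $\calV$ by \cite{KN26b}, and it fails for coanalytic $\calU$ by Proposition~\ref{prop:sharp}. Section~\ref{sec:topos} transfers it to the original $\clt$-order and to topologies that are not basic.

\smallskip

On the filters themselves no such classification can exist, but we can still describe how they end. In the classical Kat\v{e}tov order $\lk$, Minami and Sakai \cite{MS16} showed that the $F_\sigma$ ideals have cofinality $\mathfrak d$. Sakai \cite{Sak18} showed that there is a largest analytic P-ideal and that the Borel ideals are countably directed. As far as we know, the cofinality of the Borel ideals had not been determined. There is no largest Borel ideal, because Kat\v{e}tov's iterated Fr\'echet filters are unbounded \cite{Kat72,DSR09}. That argument does not apply to $\glt$, where all these filters are equivalent.

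\begin{maintheorem}[Theorem~\ref{thm:chain}]\label{mthm:B}
There is an explicit $\lk$-increasing sequence $(\calL_\alpha)_{\alpha<\w_1}$ of Borel filters such that:
\begin{enumerate}[label=(\roman*)]
\item every centred analytic upper set is $\lk$-below some $\calL_\alpha$;
\item for every $\xi<\w_1$, some $\calL_\alpha$ is not $\glt$-below any $\mathbf\Sigma^0_\xi$ filter.
\end{enumerate}
Hence the Borel filters (dually, ideals) have a cofinal chain of order type $\w_1$, both in the classical and in the Gamified Kat\v{e}tov order.
\end{maintheorem}

Our last theorem describes how the two regions meet. It has no definability hypothesis.

\begin{maintheorem}[Theorem~\ref{thm:gap}]\label{mthm:C}
An upper set is $\glt$-below every $\calO_{(n)}$ if and only if it is contained in a Borel filter. No upper set lies above all the $\calL_\alpha$ and below all the $\calO_{(n)}$.
\end{maintheorem}

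\tableofcontents

\section{Conventions and Preliminaries}

\subsection{Notation and Conventions} We work in ZFC, and use standard descriptive set theory as in \cite{Kec95}.

\begin{convention}[Upper Sets] An {\em upper set} on a countable set $X$ is a family $\calU\subseteq\calP(X)$ closed under supersets, with $X\in\calU$ and $\emptyset\notin\calU$. A {\em filter} is an upper set closed under finite intersections. We write $\calU^*:=\{X\setminus A\mid A\in\calU\}$, so $\Fin^*$ is the cofinite filter on $\w$.

We give $\calP(X)$ the Cantor topology. The closure $\cl\calU$ is again closed under supersets, but may contain $\emptyset$. When convenient, we code $X$ into $\w$ and replace $\calU$ by the upper set on $\w$ that it generates.
\end{convention}

\begin{convention}[Trees] A {\em tree} on $Y$ is a non-empty subset of $Y^{<\w}$ closed under initial segments. A {\em path} is always an infinite path. Given $\calV\subseteq\calP(Y)$, a tree $T$ is {\em $\calV$-branching} if $\{y\mid\sigma\fr y\in T\}\in\calV$ for every $\sigma\in T$. If $\calV$ is an upper set, every node of such a tree lies on a path.
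\end{convention}

\subsection{The Gamified Kat\v{e}tov order} Let $\calU$ and $\calV$ be upper sets on $X$ and $Y$. Recall that $\calU\lk\calV$ if there is $h\colon Y\to X$ with $h^{-1}[A]\in\calV$ for all $A\in\calU$.

\begin{definition}[\cite{KN26a}]\label{def:glt} A {\em strategy} is a partial function $\varphi$ from $Y^{<\w}$ to $X$ whose domain is an antichain. The elements of its domain are the {\em halting nodes}. A {\em winning tree} for $A\subseteq X$ is a $\calV$-branching tree each of whose paths passes through a halting node $\sigma$ with $\varphi(\sigma)\in A$. We write $\calU\glt\calV$ if there is a single strategy, called a {\em witness}, for which every $A\in\calU$ has a winning tree.
\end{definition}

\begin{convention}[The Game]\label{con:game} We read this definition as the game of \cite{Kih23,KN26a}. Nimue is told a set $A\in\calU$, which Arthur does not see. Whenever Arthur makes a {\em query}, Nimue secretly picks $V\in\calV$, and Merlin announces some $y\in V$. Arthur and Nimue win if Arthur eventually halts and outputs an element of $A$. Arthur's behaviour is the strategy $\varphi$. The answer sequences allowed by a winning strategy for Nimue, continued arbitrarily after halting, form a winning tree.
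\end{convention}

\begin{fact}[{\cite[Theorem A]{KN26a}}]\label{fact:basic} The relation $\glt$ is a preorder, and $\calU\lk\calV$ implies $\calU\glt\calV$. Moreover, $\calU\clt\calV$ holds for the associated basic topologies if and only if $\calU\glt\calV$ has a computable witness.
\end{fact}

\subsection{Intersection Profiles}

\begin{definition} Let $a\geq1$ and $b\geq0$. An upper set $\calU$ is {\em $(a,b)$-linked} if
$$A_1\cap\dots\cap A_a\cap B_1\cap\dots\cap B_b\neq\emptyset\qquad\text{for all }A_i\in\calU\text{ and }B_j\in\cl\calU,$$
repetitions allowed. Let $\lambda_b(\calU)\in\w\cup\{\infty\}$ be the supremum of these $a$, or $0$ if there are none. Thus $\calU$ is $(a,b)$-linked exactly when $a\leq\lambda_b(\calU)$. We omit trailing zeros when writing profiles.
\end{definition}

\begin{observation}\label{obs:strict} Since $\calU\subseteq\cl\calU$, an $(a,b+1)$-linked upper set is $(a+1,b)$-linked. So $\lambda_b\geq\lambda_{b+1}+1$ whenever $\lambda_{b+1}\geq1$. Also $\lambda_0\geq1$, and $\lambda_0=\infty$ exactly when $\calU$ is centred. Hence the profile of a non-centred upper set is a non-empty strict partition.
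\end{observation}

\begin{observation}\label{obs:product} Let $\calU\times\calV$ be the upper set generated by the rectangles $A\times B$ with $A\in\calU$ and $B\in\calV$. Then $\lambda_b(\calU\times\calV)=\min\{\lambda_b(\calU),\lambda_b(\calV)\}$.
\end{observation}
\begin{proof} By compactness, the closure of $\calU\times\calV$ is generated by the rectangles with sides in $\cl\calU$ and $\cl\calV$. An intersection of rectangles is non-empty exactly when both intersections of sides are non-empty.
\end{proof}

\begin{example}\label{ex:profiles}\hfill
\begin{enumerate}[label=(\roman*)]
\item For $n\geq2$, let $\Err_n:=\{A\subseteq n\mid |A|\geq n-1\}$. Its profile is $(n-1,n-2,\dots,1)$.
\item Every filter containing $\Fin^*$ has profile $(\infty)$, because its closure contains $\emptyset$.
\item For rational $\varepsilon\in(0,1)$, let $\Den_\varepsilon$ consist of the sets whose complement has upper density at most $\varepsilon$. Its closure contains $\emptyset$, and $k$ such complements can cover $\w$ exactly when $k\varepsilon\geq1$. So its profile is $(\lceil1/\varepsilon\rceil-1)$.
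\item The cofinite sets which contain all even numbers or all odd numbers have profile $(\infty,\infty)$.
\end{enumerate}
\end{example}

The next lemma is the easy half of Theorem~\ref{mthm:A}. Its case $b=0$ is the argument of Lee and van Oosten.

\begin{lemma}[Separation]\label{lem:separation} Let $\calU,\calV$ be any upper sets with $\calU\glt\calV$. \underline{Then}, $\lambda(\calU)\supseteq\lambda(\calV)$.
\end{lemma}
\begin{proof} Let $\varphi$ be a witness and suppose $\calV$ is $(a,b)$-linked. Take $A_1,\dots,A_a\in\calU$ and $B_1,\dots,B_b\in\cl\calU$. Fix a winning tree $T_i$ for each $A_i$. For each $j$, choose sets $B_{j,k}\in\calU$ converging to $B_j$, with winning trees $S_{j,k}$. Passing to a subsequence, we may assume that the $S_{j,k}$ converge to a tree $S_j$. If $\sigma\in S_j$, then $\sigma\in S_{j,k}$ for all large $k$, and its successor sets in these trees converge to its successor set in $S_j$. So $S_j$ is $\cl\calV$-branching.

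Since $\calV$ is $(a,b)$-linked, every node common to $T_1,\dots,T_a,S_1,\dots,S_b$ has an immediate successor common to all of them. So these trees share a path. As $a\geq1$, this path passes through a halting node $\sigma$, and $\varphi(\sigma)\in A_i$ for each $i$. For large $k$, the node $\sigma$ lies on a path of $S_{j,k}$, which gives $\varphi(\sigma)\in B_{j,k}$. Hence $\varphi(\sigma)\in B_j$ for each $j$, and $\calU$ is $(a,b)$-linked.
\end{proof}

\section{Classifying the Non-Centred Upper Sets}\label{sec:class}

\subsection{A Blueprint} For the converse of Lemma~\ref{lem:separation}, Arthur must locate an element of a secret set $A\in\calU$. He proceeds by elimination.
\begin{enumerate}
\item Since $\calU$ is analytic, $A$ comes with an infinite certificate of membership. We place the pairs (set, certificate) in a compact space. This adds improper points, whose sets are only known to lie in $\cl\calU$.
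\item A failure of $(a,b)$-linkedness in $\calV$ lets Arthur put $a+b$ candidates to a test which discards one of them. The test works provided that the last $b$ candidates are improper.
\item Arthur runs every test on all finite approximations to candidates. Since $\calV$ is not centred, only finitely many candidates survive forever.
\item No test applies to the survivors, so the hypothesis on profiles gives their sets a common element. By compactness, Arthur sees it at a finite stage.
\end{enumerate}
Elimination of finitely many candidates is used in \cite{Kih23}, following Cenzer and Hinman \cite{CH08}. Keeping a tree of candidates of bounded width is familiar from frequency computation \cite{Tra63}. The new points here are the compactified certificates and the two kinds of test outcome.

\subsection{The Elimination Argument}

\begin{definition}\label{def:test} An {\em $(a,b)$-test} for an upper set $\calV$ on $\w$ is a colouring $c\colon\w\to\{1,\dots,a+b\}$ such that:
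\begin{enumerate}[label=(\alph*)]
\item for each $i\leq a$, some $V\in\calV$ has no element of colour $i$;
\item for each $i>a$ and each $k\in\w$, some $V\in\calV$ has no element of colour $i$ below $k$.
\end{enumerate}
\end{definition}

\begin{observation}\label{obs:test} If $\calV$ is not $(a,b)$-linked, then it has an $(a,b)$-test.
\end{observation}
\begin{proof} Take $V_1,\dots,V_a\in\calV$ and $V_{a+1},\dots,V_{a+b}\in\cl\calV$ with empty intersection. Let $c(y)$ be the least $i$ with $y\notin V_i$. For (a), use $V_i$. For (b), use a member of $\calV$ which agrees with $V_i$ below $k$.
\end{proof}

\begin{construction}\label{cons:Z} Let $\calU$ be an analytic upper set on $\w$. Fix a tree $R$ on $2\times\w$ such that $A\in\calU$ exactly when there is $g\in\w^\w$ with $(A\rstr l,g\rstr l)\in R$ for all $l$.

Write points of $\Omega:=\calP(\w)\times\calP(\w)$ as $z=(A_z,W_z)$, and call $z$ {\em proper} if $W_z$ is infinite. For a finite or infinite set $W=\{w_0<w_1<\cdots\}$, let $g_W:=(w_0,\,w_1-w_0-1,\dots)$ be its sequence of gaps. Define
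$$Z:=\big\{z\in\Omega\ \big|\ A_z\in\cl\calU,\text{ and }(A_z\rstr l,\,g_{W_z}\rstr l)\in R\text{ for every finite }l\leq|W_z|\big\}\,.$$
A failure of either condition shows up in a finite part of $z$, so $Z$ is closed. Moreover:
\begin{enumerate}[label=(Z\arabic*)]
\item $\calU=\{A_z\mid z\in Z\text{ is proper}\}$;
\item $A_z\in\cl\calU$ for every $z\in Z$.
\end{enumerate}
Fix clopen sets $Z_0\supseteq Z_1\supseteq\cdots$ with intersection $Z$. A {\em $t$-box} is a set $\{z\in\Omega\mid A_z\cap t=u,\ W_z\cap t=v\}$ with $u,v\subseteq t$. The $t$-boxes partition $\Omega$ into finitely many clopen pieces.
\end{construction}

\begin{theorem}\label{thm:criterion} Let $\calU$ be an analytic upper set and $\calV$ a non-centred upper set. \underline{Then}, $\calU\glt\calV$ if and only if $\lambda(\calU)\supseteq\lambda(\calV)$.
\end{theorem}
\begin{proof} One direction is Lemma~\ref{lem:separation}. For the other, assume $\lambda(\calU)\supseteq\lambda(\calV)$, with both upper sets on $\w$. Put $n:=\lambda_0(\calV)<\infty$. Call a pair $(a,b)$ {\em available} if $a\geq1$, $a+b\leq n+1$, and $\calV$ is not $(a,b)$-linked. There are finitely many available pairs, and $(n+1,0)$ is one of them. Fix a test $c_{a,b}$ for each.

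\step{Arthur's strategy} Arthur maintains a clopen set $C\subseteq\Omega$, initially $\Omega$, and works in stages $t=0,1,2,\dots$. At stage $t$ he runs, in a fixed order, through all available pairs $(a,b)$ and all sequences $(P_1,\dots,P_{a+b})$ of distinct $t$-boxes. He makes one query for each. If Merlin answers $y$, he computes $i:=c_{a,b}(y)$ and deletes from $C$ the clopen set
\begin{equation}\label{eq:delete}
\begin{cases}P_i&\text{if }i\leq a,\\ \{z\in P_i\mid W_z\cap[t,y]=\emptyset\}&\text{if }i>a.\end{cases}
\end{equation}
Let $C_t$ be the value of $C$ after the last query of stage $t$. If some $p\leq t$ belongs to $A_z$ for every $z\in C_t\cap Z_t$, Arthur halts and outputs the least such $p$. Otherwise he starts stage $t+1$. Every stage has finitely many queries, and every sufficiently late stage has at least one. So this defines a strategy.

\step{Nimue's strategy} Given $A\in\calU$, Nimue uses (Z1) to fix a proper $z^*\in Z$ with $A_{z^*}=A$. Consider the query for $(a,b)$ and $(P_1,\dots,P_{a+b})$ at stage $t$.
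\begin{itemize}
\item If $z^*$ lies in none of the boxes, she plays any member of $\calV$.
\item If $z^*\in P_i$ with $i\leq a$, she plays a member of $\calV$ with no element of colour $i$.
\item If $z^*\in P_i$ with $i>a$, she puts $k:=\min(W_{z^*}\setminus t)$ and plays a member of $\calV$ with no element of colour $i$ below $k$.
\end{itemize}

\step{Correctness} The point $z^*$ is never deleted. [Why? The boxes are disjoint, so only an answer $y$ of colour $i$ with $z^*\in P_i$ could delete it. If $i\leq a$, there is no such answer. If $i>a$, then $y\geq k$, and so $k\in W_{z^*}\cap[t,y]$.] Hence $z^*\in C_t\cap Z_t$ for all $t$, and any output lies in $A$.

\step{Termination} Suppose that some play against these strategies never halts. Let
$$E:=\bigcap_t\,(C_t\cap Z_t)\subseteq Z$$
be the set of survivors. It contains $z^*$.

\begin{claim}\label{claim:survive} If $(a,b)$ is available, then there are no distinct points $z_1,\dots,z_{a+b}\in E$ such that $z_{a+1},\dots,z_{a+b}$ are improper.
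\end{claim}
\begin{proof}[Proof of Claim] Given such points, choose $t$ so large that they lie in distinct $t$-boxes $P_1,\dots,P_{a+b}$, and that $W_{z_i}\subseteq t$ for all $i>a$. At stage $t$, Arthur makes the query for this sequence of boxes. Whichever colour $i$ the answer has, the set \eqref{eq:delete} contains $z_i$. This contradicts $z_i\in E$.
\end{proof}

Applying the claim to $(n+1,0)$ gives $|E|\leq n$. Let $a$ be the number of proper points of $E$, and $b$ the number of improper ones. Then $a\geq1$ because of $z^*$, and $a+b\leq n$. By the claim, $(a,b)$ is not available, so $\calV$ is $(a,b)$-linked. By hypothesis, $\calU$ is then $(a,b)$-linked too. Now (Z1) and (Z2) give a number $p$ with $p\in A_z$ for every $z\in E$.

\step{Contradiction} The open set $\{z\mid p\in A_z\}$ contains the intersection of the decreasing compact sets $C_t\cap Z_t$. So it contains $C_t\cap Z_t$ for some $t\geq p$, and Arthur halts by the end of stage $t$.
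\end{proof}

\subsection{Realising Every Profile}

\begin{construction}\label{cons:O} Let $a\geq1$, $b\geq0$ and $a+b\geq2$. The upper set $\calO_{a,b}$ on $\{1,\dots,a+b\}\times\w$ consists of the sets whose complement is contained in a single column $\{i\}\times\w$, and is moreover finite if $i>a$.

Given a strict partition $\mu=(\mu_0>\dots>\mu_{r-1})$ with $r\geq1$, put $\mu_r:=0$ and define
$$\calO_\mu:=\calO_{\mu_0+1,\,0}\times\calO_{\mu_1+1,\,1}\times\dots\times\calO_{\mu_r+1,\,r}\,.$$
All these upper sets are countably generated, hence $F_\sigma$.
\end{construction}

\begin{observation}\label{obs:O} $\calO_{a,b}$ fails to be $(a',b')$-linked exactly when $a'+b'\geq a+b$ and $b'\geq b$.
\end{observation}
\begin{proof} The closure of $\calO_{a,b}$ consists of all sets whose complement lies in a single column. For a family of such sets to have empty intersection, each of the $a+b$ columns needs a set of its own. Each of the last $b$ columns needs a set with infinite complement, and such a set is not in $\calO_{a,b}$. So both inequalities are necessary. The complements of the columns show that they are sufficient.
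\end{proof}

\begin{theorem}\label{thm:young} $\lambda(\calO_\mu)=\mu$ for every non-empty strict partition $\mu$. Hence $\lambda$ induces an order-reversing isomorphism from the $\elt$-classes of non-centred analytic upper sets onto the non-empty strict partitions.
\end{theorem}
\begin{proof} By Observations~\ref{obs:product} and~\ref{obs:O}, $\calO_\mu$ fails to be $(a',b')$-linked exactly when
$$a'+b'\geq\mu_b+b+1\qquad\text{for some }b\leq\min\{b',r\}\,.$$
Since $\mu$ is strict, $\mu_b+b$ is non-increasing for $b\leq r$. So for $b'\leq r$ the condition says $a'\geq\mu_{b'}+1$. For $b'>r$ it always holds, with $b=r$. This gives $\lambda(\calO_\mu)=\mu$. The rest follows from Observation~\ref{obs:strict} and Theorem~\ref{thm:criterion}.
\end{proof}

\begin{conclusion} Outside the centred region, there are only countably many analytic classes. They form a distributive lattice, and each has only finitely many analytic classes above it.
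\end{conclusion}

\begin{discussion} A non-centred upper set that is invariant under finite changes has $\emptyset$ in its closure, so its profile is a single row $(n)$. If it is analytic, it is therefore equivalent to $\Err_{n+1}\times\Fin^*$. Thus the non-centred analytic notions of majority that ignore finite sets are linearly ordered, in contrast with the filters of \cite{KN26b}.
\end{discussion}

\subsection{Dichotomies} Each pair $(a,b)$ splits the analytic classes in two.

\begin{corollary}\label{cor:dichotomy} Let $a\geq1$, $b\geq0$, $a+b\geq2$, and put $\mu:=(a+b,\,a+b-1,\dots,a)$. Every analytic upper set $\calU$ satisfies exactly one of
$$\calO_{a,b}\glt\calU\qquad\text{and}\qquad\calU\glt\calO_\mu\,.$$
If $a=1$, this holds for all upper sets. In particular, every upper set is either above $\Fin^*$ or below $\Err_3$, and not both.
\end{corollary}
\begin{proof} The alternatives exclude each other by Lemma~\ref{lem:separation}, since $\calO_\mu$ is $(a,b)$-linked and $\calO_{a,b}$ is not. If $\calU$ is not $(a,b)$-linked, take a test $c$. Then $y\mapsto(c(y),y)$ witnesses $\calO_{a,b}\lk\calU$. If $\calU$ is $(a,b)$-linked, then $\lambda(\calU)\supseteq\mu$ by Observation~\ref{obs:strict}, and Theorem~\ref{thm:criterion} applies.

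Now let $a=1$, and let $\calU$ be an arbitrary $(1,b)$-linked upper set. Let $\calU'$ consist of those $A\in\cl\calU$ that meet every intersection of $b$ members of $\cl\calU$. By compactness, $\calU'$ is relatively open in $\cl\calU$. It is therefore a Borel upper set with $\calU\subseteq\calU'\subseteq\cl\calU$, and it is $(1,b)$-linked. So $\calU\glt\calU'\glt\calO_\mu$.

For the last sentence, take $a=b=1$. We have $\calO_{(2,1)}\elt\Err_3$ by Theorem~\ref{thm:criterion}, so it remains to see that $\calO_{1,1}\elt\Fin^*$. The map $y\mapsto(2,y)$ witnesses $\calO_{1,1}\lk\Fin^*$. Conversely, let Arthur halt at the first answer of the form $(2,y)$, and output the larger of $y$ and the number of queries made. To force an output $\geq k$, Nimue excludes $\{2\}\times k$ at the first $k$ queries, and then excludes the first column.
\end{proof}

\section{A Cofinal Chain of Borel Filters}\label{sec:chain}

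For a centred $\calU$, the elimination argument works with a list of survivors of any fixed size $n$. A filter cannot promise a particular $n$. It can, however, let Merlin choose $n$, and then carry out the rest of the argument inside a single answer. This suggests the construction below.

\subsection{Iterated Fr\'echet Filters and Lists} Call a well-founded tree $R$ on $\w$ {\em full} if each node is either a leaf or has all its immediate successors in $R$. Put $R/k:=\{\sigma\mid k\fr\sigma\in R\}$. Define a Borel filter $\calN_R$ on the leaves of $R$ by recursion. If the root is a leaf, $\calN_R$ is the only filter on that one-point set. Otherwise,
$$A\in\calN_R\iff\{\sigma\mid k\fr\sigma\in A\}\in\calN_{R/k}\ \text{ for all but finitely many }k\,.$$
By induction on the rank of $R$, for each $g\in\w^\w$ the set of leaves $\sigma$ with $\sigma(i)\geq g(i)$ for all $i<|\sigma|$ belongs to $\calN_R$.

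For $0<\alpha<\w_1$, fix a non-decreasing sequence of ordinals $\alpha[k]$ with $\sup_k(\alpha[k]+1)=\alpha$. Let $R_0$ consist of the root alone, and define $R_\alpha$ by $R_\alpha/k=R_{\alpha[k]}$. Then $R_\alpha$ has rank $\alpha$, and $\calN_\alpha:=\calN_{R_\alpha}$ is Kat\v{e}tov's iterated Fr\'echet filter. The next two lemmas are known \cite{Kat72,DSR09}, and we include their short proofs.

\begin{lemma}\label{lem:N-universal} If $R$ is full and has rank at most $\alpha$, then $\calN_R\lk\calN_\alpha$.
\end{lemma}
\begin{proof} Use induction on $\alpha$. The case where the root of $R$ is a leaf is trivial. Otherwise, each $R/j$ has rank at most $\alpha[k]$ for all large $k$. For large $k$, let $j(k)$ be the largest $j\leq k$ for which this holds, and let $h_k$ witness $\calN_{R/j(k)}\lk\calN_{\alpha[k]}$. Since $j(k)\to\infty$, the map $k\fr\sigma\mapsto j(k)\fr h_k(\sigma)$ works, however it is defined for the finitely many remaining $k$.
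\end{proof}

\begin{lemma}\label{lem:N-unbounded} For each $1\leq\xi<\w_1$ there is $\alpha<\w_1$ with the following property. If $\calN_\alpha\lk\calV$, then no $\mathbf\Sigma^0_\xi$ set $D$ satisfies $\calV\subseteq D$ and $D\cap\calV^*=\emptyset$.
\end{lemma}
\begin{proof} Consider the sets $E\subseteq2^\w$ for which there are a full tree $R$ and a continuous map $\theta$ sending $E$ into $\calN_R$ and $2^\w\setminus E$ into $\calN_R^*$. Clopen sets have this property. It also passes to the pointwise limit of a sequence $E_k$: take $R/k$ to be the tree for $E_k$, and combine the maps. By the monotone class theorem, all Borel sets have the property.

Choose a Borel set $E$ that is not $\mathbf\Sigma^0_\xi$, with $R$ and $\theta$ as above, and let $\alpha$ be the rank of $R$. If $\calN_\alpha\lk\calV$, then some $h$ witnesses $\calN_R\lk\calV$. Given $D$ as in the statement, $E=\{s\in2^\w\mid h^{-1}[\theta(s)]\in D\}$ would be $\mathbf\Sigma^0_\xi$.
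\end{proof}

\begin{construction}\label{cons:L} Let $\calG$ be a filter on a countable set $X$. Put
$$Y:=\{(n,x,S)\mid n\geq1,\ x\in X,\ S\subseteq\w,\ |S|\leq n\}\,.$$
Fixing $n$ gives the {\em slice} $Y_n$, and fixing both $n$ and $x$ gives the {\em cell} $Y_{n,x}$.
\begin{itemize}
\item For $B\subseteq Y$, let $w(B,n,x)$ be the least size of a finite set $F\subseteq\w$ such that $B$ contains every $(n,x,S)\in Y_{n,x}$ with $F\subseteq S$.
\item Let $\calL(\calG)$ consist of those $B\subseteq Y$ such that for every $j\geq1$,
$$\{x\in X\mid w(B,n,x)\leq n/j\}\in\calG\qquad\text{for all but finitely many }n\,.$$
\item Put $\calL_\alpha:=\calL(\calN_\alpha)$.
\end{itemize}
\end{construction}

Informally, Merlin picks a list size $n$, then a point $x$, and then a list $S$ which has to include a few numbers chosen by Nimue. Families of lists of bounded size underlie Mazur's pathological submeasures \cite{Maz91}. What matters here is that $x$ is chosen between $n$ and $S$.

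\begin{observation}\label{obs:L} $\calL(\calG)$ is a filter containing the complement of each slice. It is Borel if $\calG$ is. If $\calG\lk\calG'$, then $\calL(\calG)\lk\calL(\calG')$. In particular, $\calL_\beta\lk\calL_\alpha$ for $\beta\leq\alpha$.
\end{observation}
\begin{proof} The value $w(B,n,x)$ depends only on $B\cap Y_{n,x}$, and does not increase as $B$ grows. We have $w(Y,n,x)=0$ and $w(\emptyset,n,x)=n+1$, and
$$w(B\cap B',n,x)\leq w(B,n,x)+w(B',n,x)\,.$$
This gives the first statement. The second holds because $w$ is a Borel function of $B$. If $h$ witnesses $\calG\lk\calG'$, then $(n,x,S)\mapsto(n,h(x),S)$ witnesses $\calL(\calG)\lk\calL(\calG')$. Now apply Lemma~\ref{lem:N-universal}.
\end{proof}

\subsection{The Chain is Cofinal}

\begin{claim}\label{claim:cofinal} Let $\calU$ be a centred analytic upper set. \underline{Then}, $\calU\lk\calL_\alpha$ for some $\alpha<\w_1$.
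\end{claim}
\begin{proof} Write $\calU$ as the projection of a closed set $H\subseteq\calP(\w)\times\w^\w$. For $\sigma\in\w^l$, define
$$\calA_\sigma:=\{A\cap l\mid(A,g)\in H\text{ for some }g\text{ with }g(i)\leq\sigma(i)\text{ for all }i<l\}\,.$$
Call $\sigma$ {\em $n$-good} if any $n$ members of $\calA_\sigma$, repetitions allowed, have a common element.

\step{Well-foundedness} Every $p\in\w^\w$ has an $n$-good initial segment. Otherwise, for each $l$ there are $(A^l_1,g^l_1),\dots,(A^l_n,g^l_n)\in H$ with $A^l_1\cap\dots\cap A^l_n\cap l=\emptyset$ and $g^l_j(i)\leq p(i)$ for $i<l$. By these bounds, the $n$-tuples converge along a subsequence. The limit lies in $H^n$ and gives $n$ members of $\calU$ with empty intersection, which is impossible.

So the strings with no $n$-good proper initial segment form a full well-founded tree $Q_n$, whose leaves are $n$-good. Let $\alpha$ bound the ranks of all the $Q_n$. By Lemma~\ref{lem:N-universal}, there are maps $h_n$ witnessing $\calN_{Q_n}\lk\calN_\alpha$.

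\step{The reduction} Enumerate the finite subsets of $\w$ as $(D_e)_{e\in\w}$. Given $(n,x,S)\in Y$, consider those $D_e$ with $e\in S$ that belong to $\calA_{h_n(x)}$. There are at most $n$ of them, and $h_n(x)$ is $n$-good. Let $f(n,x,S)$ be their least common element, or $0$ if there are no such sets.

\step{Verification} Let $(A,g)\in H$ and $n\geq1$. For all $x$ in a member of $\calN_\alpha$, the leaf $\sigma=h_n(x)$ satisfies $\sigma(i)\geq g(i)$ for $i<|\sigma|$. For such $x$, the set $A\cap|\sigma|$ belongs to $\calA_\sigma$, and equals some $D_e$. Then $f(n,x,S)\in A$ whenever $e\in S$, so $w(f^{-1}[A],n,x)\leq1$. Hence $f^{-1}[A]\in\calL_\alpha$.
\end{proof}

\subsection{The Chain is Unbounded} We now show that a filter cannot simulate $\calL(\calG)$ by spreading the choice of $x$ over several queries. The argument is a variant of the critical node technique of \cite[\S5]{KN26a}.

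\begin{lemma}\label{lem:avoid} Let $(\calW_i)$ be countably many ultrafilters on $Y$. Suppose that no $\calW_i$ extends $\calL(\calG)$, and that no $\calW_i$ contains a cell. \underline{Then}, some $B\in\calL(\calG)$ belongs to no $\calW_i$.
\end{lemma}
\begin{proof} We deal with two kinds of ultrafilter separately.

\step{Those containing no slice} Choose $B_i\in\calL(\calG)\setminus\calW_i$ for each index $i$, and put $B_i:=Y$ for any other $i\in\w$. Choose $n_1<n_2<\cdots$ such that
$$\{x\mid w(B_0\cap\dots\cap B_j,n,x)\leq n/j\}\in\calG\qquad\text{for all }n\geq n_j\,.$$
Let $B'$ agree with $B_0\cap\dots\cap B_j$ on the slices $Y_n$ with $n_j\leq n<n_{j+1}$, and be empty on the earlier slices. Then $B'\in\calL(\calG)$, and each $B'\setminus B_i$ is covered by finitely many slices. So $B'\notin\calW_i$ whenever $\calW_i$ contains no slice.

\step{Those containing a slice} Regard $X$ as a subset of $\w$. For $s\in2^\w$, let $e_s(x)\in\w$ be a code for the string $s\rstr x$, and put
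$$B^s:=\{(n,x,S)\in Y\mid e_s(x)\in S\}\,.$$
We have $w(B^s,n,x)\leq1$, so $B^s\in\calL(\calG)$. If $s_0,\dots,s_n$ are distinct, then $e_{s_0}(x),\dots,e_{s_n}(x)$ are distinct for all but finitely many $x$. So $Y_n\cap B^{s_0}\cap\dots\cap B^{s_n}$ is covered by finitely many cells. Hence, if $Y_n\in\calW_i$, then $B^s\in\calW_i$ for at most $n$ values of $s$. This rules out only countably many $s$ in total. For any other $s$, the set $B:=B'\cap B^s$ is as required.
\end{proof}

\begin{claim}\label{claim:rigid} Let $\calG$ and $\calV$ be filters with $\calL(\calG)\glt\calV$. \underline{Then}, $\calG\lk\calV$.
\end{claim}
\begin{proof} Write $\calL:=\calL(\calG)$ and let $\varphi$ be a witness. Take a winning tree for $Y$, and remove all nodes strictly above a halting node. This leaves a well-founded tree $T$ in which every non-halting node has its successor set in $\calV$.

For $\tau\in T$, define a filter $\calF_\tau$ on $Y$ by recursion. If $\tau$ is halting, $\calF_\tau$ is principal at $\varphi(\tau)$. Otherwise,
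\begin{equation}\label{eq:Ftau}
B\in\calF_\tau\iff\{i\mid\tau\fr i\in T\text{ and }B\in\calF_{\tau\fr i}\}\in\calV\,.
\end{equation}
Suppose $B$ has a winning tree $T_B$. Since $\calV$ is closed under finite intersections, induction on $T$ shows that $B\in\calF_\tau$ for every $\tau\in T\cap T_B$. So $\calL\subseteq\calF_\tau$ holds at the root. By well-foundedness, there is a node $\tau\in T$ at which $\calL\subseteq\calF_\tau$ holds, while it fails at all immediate successors. This node is not halting, because $\calL$ contains the complement of each point.

For each $i$ with $\tau\fr i\in T$, choose an ultrafilter $\calW_i\supseteq\calF_{\tau\fr i}$ that does not extend $\calL$. By \eqref{eq:Ftau},
\begin{equation}\label{eq:limit}
\{i\mid B\in\calW_i\}\in\calV\qquad\text{for every }B\in\calL\,.
\end{equation}
Let $I$ be the set of those $i$ for which $\calW_i$ contains a cell, say $Y_{n(i),x(i)}$. Apply Lemma~\ref{lem:avoid} to the remaining $\calW_i$. Together with \eqref{eq:limit}, it shows that $I\in\calV$.

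Finally, let $G\in\calG$. The set $\{(n,x,S)\in Y\mid x\in G\}$ belongs to $\calL$. For $i\in I$, it belongs to $\calW_i$ exactly when $x(i)\in G$. So $\{i\in I\mid x(i)\in G\}\in\calV$ by \eqref{eq:limit}. Thus $i\mapsto x(i)$, extended arbitrarily outside $I$, witnesses $\calG\lk\calV$.
\end{proof}

\begin{theorem}\label{thm:chain} The filters $\calL_\alpha$ satisfy items (i) and (ii) of Theorem~\ref{mthm:B}. A subsequence of order type $\w_1$ is strictly increasing and cofinal among the analytic filters, for both $\lk$ and $\glt$.
\end{theorem}
\begin{proof} Item (i) is Claim~\ref{claim:cofinal}. For (ii), take $\alpha$ from Lemma~\ref{lem:N-unbounded}. If $\calV$ is a $\mathbf\Sigma^0_\xi$ filter with $\calL_\alpha\glt\calV$, then $\calN_\alpha\lk\calV$ by Claim~\ref{claim:rigid}. The set $D:=\calV$ then contradicts the choice of $\alpha$.

Each $\calL_\beta$ is Borel, so by (ii) there is $\alpha$ with $\calL_\alpha\not\glt\calL_\beta$. The sequence is $\lk$-increasing by Observation~\ref{obs:L}. We can therefore pick, by recursion, $\w_1$ many indices along which it increases strictly in both orders. These indices are unbounded in $\w_1$, so the subsequence is cofinal by (i).
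\end{proof}

\begin{conclusion} The Kat\v{e}tov order on Borel ideals has cofinality $\w_1$, whatever the size of the continuum. The same holds for the Gamified Kat\v{e}tov order, and no single level of the Borel hierarchy is cofinal in it.
\end{conclusion}

\subsection{The Gap}

\begin{lemma}\label{lem:envelope} Let $n\geq1$, let $\calU$ be any upper set, and suppose $\calU\glt\calO_{(n+1)}$. \underline{Then}, $\calU$ is contained in an analytic $(n,0)$-linked upper set.
\end{lemma}
\begin{proof} Fix a witness $\varphi$, and a winning tree $T$ for the whole underlying set of $\calU$. Let $\calB$ consist of the sets $A$ for which some $\calO_{(n+1)}$-branching tree has $\varphi(\sigma)\in A$ at each of its halting nodes $\sigma$. Here we do not require that paths halt. So $\calB$ is analytic, closed under supersets, and contains $\calU$.

Given $n$ members of $\calB$, their trees share a path with $T$, since $\calO_{(n+1)}$ is $(n+1,0)$-linked. This path passes through a halting node, and the value of that node lies in all $n$ sets.
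\end{proof}

\begin{theorem}\label{thm:gap} For an arbitrary upper set $\calU$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\calU\glt\calO_{(n)}$ for every $n\geq1$;
\item $\calU\lk\calL_\alpha$ for some $\alpha<\w_1$;
\item $\calU\glt\calL_\alpha$ for some $\alpha<\w_1$;
\item $\calU$ is contained in a Borel filter.
\end{enumerate}
Moreover, no upper set satisfies $\calL_\alpha\glt\calU\glt\calO_{(n)}$ for all $\alpha$ and $n$.
\end{theorem}
\begin{proof} Assume (i). Lemma~\ref{lem:envelope} gives analytic $(n,0)$-linked upper sets $\calB_n\supseteq\calU$ for all $n$. Their intersection is analytic and centred, so Claim~\ref{claim:cofinal} gives (ii). Clearly (ii) implies (iii). It also implies (iv): if $h$ witnesses (ii), then $\{A\mid h^{-1}[A]\in\calL_\alpha\}$ is a Borel filter containing $\calU$. By Theorem~\ref{thm:criterion}, every Borel filter is below every $\calO_{(n)}$, so each of (iii) and (iv) implies (i).

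An upper set as in the last sentence would be below some $\calL_\beta$. Then every $\calL_\alpha$ would be below $\calL_\beta$, contrary to Theorem~\ref{thm:chain}.
\end{proof}

The same lemma shows that analyticity cannot be weakened to coanalyticity in Theorem~\ref{mthm:A}.

\begin{proposition}\label{prop:sharp} There is a coanalytic filter $\calN_\infty$ with $\calN_\infty\not\glt\calO_{(3)}$, although $\lambda(\calN_\infty)\supseteq(3)$.
\end{proposition}
\begin{proof} Say that a string is {\em secure} for $A\subseteq\w^{<\w}$ if it and all its extensions lie in $A$. Put $A\in\calN_\infty$ if there is a $\Fin^*$-branching tree each of whose paths passes through a secure node. Intersecting trees shows that $\calN_\infty$ is a filter, so its profile contains $(3)$. By determinacy of open games, $A\notin\calN_\infty$ exactly when there is a tree with no secure node in which every node has infinitely many immediate successors. So $\calN_\infty$ is coanalytic. Also $\calN_\alpha\lk\calN_\infty$ for every $\alpha$: send each string to the leaf of $R_\alpha$ that it extends, if there is one, and to a fixed leaf otherwise.

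Suppose $\calN_\infty\glt\calO_{(3)}$. By Lemma~\ref{lem:envelope}, $\calN_\infty\subseteq\calB$ for an analytic $(2,0)$-linked upper set $\calB$. The analytic sets $\calB$ and $\calB^*$ are disjoint, so Lusin's theorem gives a Borel set $D\supseteq\calB$ disjoint from $\calB^*$. This contradicts Lemma~\ref{lem:N-unbounded} for $\calV=\calN_\infty$.
\end{proof}

\section{Consequences for Computability Theory}\label{sec:topos}

\subsection{Computability-Theoretic Background} Topologies that are not basic are also compared by a game, in which part of each instance is made public.

\begin{fact}[\cite{LvO13,Kih23}]\label{fact:LT} A family $(\calU_k)_{k\in K}$ of upper sets on $\w$, with $K\subseteq\w$, generates an LT topology on the Effective Topos. Up to equivalence, every non-trivial LT topology arises in this way. The topology generated by $(\calU_k)$ is $\clt$-below the one generated by $(\calV_l)$ exactly when Arthur and Nimue win the following variant of the game in Convention~\ref{con:game}, with Arthur playing computably. Both are told $k$, and Nimue is told $A\in\calU_k$. Each of Arthur's queries names the upper set $\calV_l$ from which Nimue must choose.
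\end{fact}

A Turing oracle $f\colon\w\to\w$ corresponds to the family of principal filters at the points $f(k)$. We write $j\vee f$ for the topology obtained by adding this family to the generators of $j$. For single upper sets, $\calU\glt\calV$ holds exactly when $\calU\clt\calV\vee f$ for some $f$ \cite[Theorem D]{KN26a}.

\subsection{Classification in the Computable Setting} Modulo Turing oracles, Theorem~\ref{mthm:A} is not confined to basic topologies.

\begin{theorem}\label{thm:topologies} Let $j$ be generated by a family $(\calU_k)_{k\in K}$ of analytic upper sets, not all of them centred. \underline{Then}, there is a unique non-empty strict partition $\mu$ such that
$$j\vee f\eclt\calO_\mu\vee f\qquad\text{for some }f\colon\w\to\w\,.$$
It is given by $\mu_b=\min_k\lambda_b(\calU_k)$.
\end{theorem}
\begin{proof} By Observation~\ref{obs:strict}, the formula defines a non-empty strict partition $\mu$. Theorem~\ref{thm:criterion} gives $\calU_k\glt\calO_\mu$ for every $k$. Let $r$ be least with $\mu_r=0$, and for each $b\leq r$ choose $k_b$ with $\lambda_b(\calU_{k_b})=\mu_b$. By Observation~\ref{obs:product}, the product $\calV:=\calU_{k_0}\times\dots\times\calU_{k_r}$ has profile $\mu$, so $\calO_\mu\glt\calV$. Moreover $\calV\clt j$, since Arthur can query each factor in turn. Let $f$ code witnesses for these countably many $\glt$-reductions. Then $j\clt\calO_\mu\vee f$ and $\calO_\mu\clt j\vee f$.

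If $\mu'$ and $f'$ also work, then $\calO_\mu\vee f\vee f'\eclt\calO_{\mu'}\vee f\vee f'$. So $\calO_\mu\elt\calO_{\mu'}$, and $\mu=\mu'$.
\end{proof}

For explicitly given families, no oracle is needed.

\begin{definition} An upper set on $\w$ is {\em effective} if it is (lightface) $\Sigma^1_1$, its closure is $\Pi^0_1$, and it has a computable $(a,b)$-test whenever it is not $(a,b)$-linked.
\end{definition}

With the obvious codings, $\Err_n$, $\Den_\varepsilon$ and every $\calO_\mu$ are effective. Indeed, each is arithmetical, and its closure is generated by finitely many computable sets. Each failure of linkedness is witnessed by computable sets, so Observation~\ref{obs:test} yields a computable test.

\begin{theorem}\label{thm:effective}\hfill
\begin{enumerate}[label=(\roman*)]
\item If $\calU$ and $\calV$ are effective and $\calV$ is not centred, then $\calU\clt\calV$ if and only if $\lambda(\calU)\supseteq\lambda(\calV)$.
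\item If $\calU$ is any $\Sigma^1_1$ upper set and $n\geq1$, then $\calU\clt\calO_{(n)}$ if and only if any $n$ members of $\calU$ have a common element.
\end{enumerate}
\end{theorem}
\begin{proof} In both items, necessity is Lemma~\ref{lem:separation}. For sufficiency, by Fact~\ref{fact:basic} we need only make Arthur's strategy in Theorem~\ref{thm:criterion} computable.

(i): Take the tree $R$ in Construction~\ref{cons:Z} to be computable. Then $Z$ is $\Pi^0_1$, so the sequence $(Z_t)$ can be chosen computable. Take the finitely many tests to be computable as well. Arthur now only performs computable operations on clopen sets.

(ii): Omit the condition $A_z\in\cl\calU$ from the definition of $Z$. Then $Z$ is $\Pi^0_1$ and still satisfies (Z1). For $\calV=\calO_{(n)}$, the pair $(1,1)$ is available. Since $z^*$ survives, Claim~\ref{claim:survive} shows that no improper point does. So the proof never uses (Z2).
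\end{proof}

\begin{discussion} Item (ii) is a converse to the intersection criterion of Lee and van Oosten. Among the $\Sigma^1_1$ notions of majority in which any two majorities meet, one is the strongest: a vote among three, combined with the cofinite filter. In particular, every $\Sigma^1_1$ filter is computably reducible to it.
\end{discussion}

Proposition~\ref{prop:sharp} uses three sets in an essential way, so it says nothing about the class just below the maximum. We leave this case open.

\begin{problem} Is every coanalytic $(2,0)$-linked upper set $\glt$-below $\calO_{(2)}$?
\end{problem}

\end{document}
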